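\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Prim}{\operatorname{Pr}}

\title[The theory of the $\Sigma^0_2$ $s$-degrees]{The theory of the singleton
degrees of the $\Sigma^0_2$ sets is true arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the first order theory of the singleton degrees of the
$\Sigma^0_2$ sets is computably isomorphic to true first order arithmetic.
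The same holds for the $\Sigma^0_\ell$ singleton degrees and for the
$\Pi^0_\ell$ $Q$-degrees, for every $\ell\geq 2$. The coding uses a family of
$\Delta^0_2$ sets among which one set reduces to a join of others only when it
is a union of some of them. The same family shows that the $\Delta^0_2$
singleton degrees and the $\Delta^0_2$ $Q$-degrees have undecidable theories.
\end{abstract}

\maketitle

\section{Introduction}

A basic measure of the complexity of a degree structure is the computational
strength of its first order theory. For Turing reducibility and for
enumeration reducibility this strength is known both for the whole structure
and for the local structure below the first jump. In this paper we determine it
for the local structure of singleton reducibility.

An \emph{$s$-operator} is a computably enumerable (c.e.) set $\Phi$ of
\emph{axioms} of the forms $z\leftarrow\emptyset$ and $z\leftarrow t$, where
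$z,t\in\omega$. For $A\subseteq\omega$, the set $\Phi(A)$ consists of those $z$
for which $\Phi$ contains $z\leftarrow\emptyset$, or contains $z\leftarrow t$
for some $t\in A$. We write $B\leq_s A$, and call $B$ \emph{$s$-reducible} to
$A$, if $B=\Phi(A)$ for some $s$-operator $\Phi$. This reducibility goes back
to Friedberg and Rogers~\cite{FR}. The \emph{$s$-degrees} form an upper
semilattice, whose join is induced by $\oplus$ and whose least element $\bs 0$
consists of the c.e.\ sets. Degrees are denoted by boldface letters.

For $\ell\geq 2$, let $\Loc_\ell$ be the partial order of the $s$-degrees of
the $\Sigma^0_\ell$ sets. It is an ideal of the $s$-degrees, and $\Loc_2$ is
the \emph{local structure}. Recall also that $A\leq_Q B$ means that, for some
computable $f$, we have $x\in A$ exactly when $W_{f(x)}\subseteq B$. If the set
$\omega$ is left out, as is customary, then complementation induces an
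isomorphism from the $Q$-degrees onto the $s$-degrees. In particular
$\Loc_\ell$ is isomorphic to the $\Pi^0_\ell$ $Q$-degrees.

The feature of $s$-reducibility that we exploit throughout is obtained by
sorting the axioms of a reduction according to the half of the oracle which
they mention:
\begin{equation}\label{eq:union}
Z\leq_s Y_0\oplus Y_1\quad\Longleftrightarrow\quad
Z=Z_0\cup Z_1\text{ for some }Z_0\leq_s Y_0\text{ and }Z_1\leq_s Y_1.
\end{equation}

We fix an effective list $\set{\Phi_e}_{e\in\omega}$ of the $s$-operators.
Indices for the composition of two operators, and for the join of their values,
can be found effectively. The finite approximation $\Phi_{e,s}$ mentions only
numbers less than $s$, and the pairing function satisfies $n,v\leq\ang{n,v}$.
Finite sets are identified with their canonical indices. We write $\ol A$ for
the complement of $A$, and $A=^*B$ when $A$ and $B$ differ finitely. ``Almost
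all'' means all but finitely many. A c.e.\ set $M$ is \emph{maximal} if $\ol M$
is infinite and every c.e.\ set contains almost all, or only finitely many, of
the elements of $\ol M$.

\section{True arithmetic in the $\Sigma^0_2$ $s$-degrees}

Shore~\cite{Shore} proved that the theory of the Turing degrees below $\bs 0'$
is equivalent to true arithmetic. For the $\Sigma^0_2$ enumeration degrees,
undecidability is due to Slaman and Woodin~\cite{SW}, and equivalence with true
arithmetic to Ganchev and Soskova~\cite{GS}.

For $s$-reducibility, Marsibilio and Sorbi~\cite{MS} showed that the theory of
all the degrees is computably isomorphic to true second order arithmetic.
Downey, LaForte and Nies~\cite{DLN} showed that the c.e.\ $Q$-degrees, that is,
the $\Pi^0_1$ $s$-degrees, have an undecidable theory. The algebraic structure
of $\Loc_2$ was studied by Omanadze and Sorbi~\cite{OS}, and Kent, Ng and
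Sorbi~\cite{KNS} proved that it is not dense. We believe that undecidability of
the theory of $\Loc_2$ has been announced by Kent. To our knowledge the degree
of this theory has remained open.

\subsection{The theorem}

\begin{theorem}\label{thm:main}
For every $\ell\geq2$, the first order theory of $(\Loc_\ell,\leq)$ is
computably isomorphic to the theory of $(\mathbb N,+,\cdot)$.
\end{theorem}

We shall code models of arithmetic by parameters, and give a first order
condition on the parameters which forces the coded model to be standard. Two
parts of this plan are borrowed. Standardness is detected as in~\cite{Shore},
by making the standard part generate an ideal of low complexity. As
in~\cite{GS}, the complexity is kept low by requiring the model to lie below
half of a Kalimullin pair. Recall from~\cite{Kal} that $(A,B)$ is a
\emph{Kalimullin pair} if there is a c.e.\ set $W$ which includes $A\times B$
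and is disjoint from $\ol A\times\ol B$.

The model itself is supplied by the next theorem, whose proof adapts the main
idea of~\cite{KNS}. Given a set $M$ and a function $\sigma:\ol M\to\omega$,
define, for finite $U\subseteq\omega$,
\[
X_U=M\cup\set{n\in\ol M:\sigma(n)\in U},
\]
and let
\[
X=\set{\ang{n,v}:n\in X_{\set v}},\qquad
E=\set{\ang{n,v}\in X:v\neq0},\qquad H=X_{\set0}.
\]

\begin{theorem}\label{thm:family}
There are a maximal set $M$ and a function $\sigma:\ol M\to\omega$ such that
$X$ is $\Delta^0_2$ and the following hold.
\begin{enumerate}
\item The function $\sigma$ takes every value infinitely often.
\item $(E,H)$ is a Kalimullin pair.
\item Let $U$ be finite and let $\Phi$ be an $s$-operator with
$\Phi(X)\subseteq X_U$. Then, for almost all $n\in\ol M$:
\begin{enumerate}
\item if $\Phi$ contains $n\leftarrow\ang{n,v}$, then $v\in U$;
\item $n\in\Phi(X)$ if and only if $\Phi$ contains
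$n\leftarrow\ang{n,\sigma(n)}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:family} first, and return to
Theorem~\ref{thm:main} in Section~\ref{sec:reductions}.

\subsection{The strategies}

Besides making $M$ maximal and securing (2), we consider the following
requirements, for all $v,k,e$ and all finite $U$:
\begin{align*}
P_{v,k}&:\ \sigma(n)=v\text{ for some }n\geq k\text{ in }\ol M,\\
N_{e,U}&:\ \Phi_e(X)\nsubseteq X_U,\text{ or (3a) and (3b) hold for }
\Phi_e\text{ and almost all }n\in\ol M.
\end{align*}
A number not yet in $M$ carries a provisional value. To \emph{dump} $n$ is to
enumerate it into $M$; this puts every pair $\ang{n,v}$ into $X$ permanently.

\subsubsection{Setups}
In~\cite{KNS} a \emph{setup} is an equivalence between membership of one number
in $\Phi(A\oplus D)$ and membership of another in $A$, created by a single
axiom of $\Phi$. A further axiom may destroy the equivalence. The observation
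of Kent, Ng and Sorbi is that such an axiom can then be used to complete a
diagonalization. So either the diagonalization succeeds, or the setups are all
correct and yield a reduction in the opposite direction.

Our setups are the axioms $n\leftarrow\ang{n,v}$ of $\Phi_e$ with $v\in U$.
Suppose that $\Phi_e$ offers some other way of enumerating $n$. Since an axiom
mentions at most one element of the oracle, we can make that axiom apply while
giving $n$ a value outside $U$. Then $n\in\Phi_e(X)\smallsetminus X_U$, and
$N_{e,U}$ is met. If no such action is permanent, then on almost all of $\ol M$
the set $\Phi_e(X)$ is determined by setups alone.

\subsubsection{Streams}
In~\cite{KNS}, later witnesses are drawn from a stream of numbers which have
setups, and this is organized on a tree with infinite injury. We need low sets,
and we obtain the same effect with finite injury by making $M$ maximal, using
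Friedberg's $e$-states~\cite{Fr}. Each kind of setup is then present at almost
all elements of $\ol M$, or at only finitely many. Maximal sets play a similar
role in Lachlan's work on $m$-degrees~\cite{La}.

\subsubsection{The Kalimullin pair}
Whenever the value of a number changes, we dump all larger numbers currently in
play. This familiar device ensures that two pairs which appear to be in $X$ at
the same stage cannot both end up outside $X$.

\subsection{The construction}

List the requirements effectively as $Q_0,Q_1,\dots$, with smaller index
meaning higher priority. At the start of stage $s$, the \emph{active} numbers
are the $n<s$ which have not been dumped. We list them as $m_0<m_1<\cdots$ and
call $r$ the \emph{rank} of $m_r$. Each active number has a \emph{value}, and
may be \emph{held} by one requirement. A dumped number is no longer held. The
pair $\ang{n,v}$ is \emph{on} if $n$ has been dumped, or if $n$ is active with
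value $v$. The \emph{$r$-state} of $n$ is the string
$W_{0,s}(n)\cdots W_{r,s}(n)$, and states are ordered lexicographically.

\begin{definition}
Let $n$ be active at stage $s$.
\begin{itemize}
\item $P_{v,k}$ \emph{can use $n$ with value $v$} if $n\geq k$.
\item $N_{e,U}$ \emph{can use $n$ with value $v$} if $v\notin U$ and
$\Phi_{e,s}$ contains one of the following axioms:
\begin{enumerate}[(i)]
\item $n\leftarrow\emptyset$;
\item $n\leftarrow\ang{n,v}$;
\item $n\leftarrow\ang{n',v'}$, where $n'>n$;
\item $n\leftarrow\ang{n',v'}$, where $n'<n$ and $\ang{n',v'}$ is on.
\end{enumerate}
\end{itemize}
A requirement \emph{can use} $n$ if it can do so with some value. This is
decidable.
\end{definition}

\emph{Stage $s$.} Rank $r$ \emph{requires attention} if $m_r$ is defined and
one of the cases below applies. Take the least such $r$, if there is one, and
act according to the first case that applies.

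\underline{Case 1}: Some active $n>m_r$ has a greater $r$-state than $m_r$.
Take the least such $n$, and dump the active numbers in the interval $[m_r,n)$.

\underline{Case 2}: There is $i\leq r$ such that $Q_i$ can use $m_r$, $Q_i$
holds no number $\leq m_r$, and $m_r$ is not held by a requirement of higher
priority than $Q_i$. Take the least such $i$. Let $Q_i$ hold $m_r$ in place of
any previous holder, and give $m_r$ the least value with which $Q_i$ can use
it. Dump all active numbers greater than $m_r$.

At the end of the stage the number $s$ becomes active, with value $0$ and no
holder.

\subsection{Verification}

Let $M$ be the set of dumped numbers, and call the elements of $\ol M$
\emph{live}. A number changes value only when it receives a first holder, or a
holder of higher priority than before. So each live $n$ has a final value
$\sigma(n)$, and a final holder if it is ever held. A pair in $X$ is on at all
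large stages, and a pair outside $X$ is on at only finitely many. Thus $X$ is
$\Delta^0_2$.

\begin{lemma}\label{lem:settle}
Each rank requires attention only finitely often, and $M$ is maximal.
\end{lemma}

\begin{proof}
Assume that $m_0,\dots,m_{r-1}$ have settled and that no rank below $r$
requires attention any more. Then $m_r$ is defined from some stage on, and we
act for $r$ whenever it requires attention. The number $m_r$ changes only under
Case~1 at rank $r$. This raises the $r$-state of $m_r$, so it happens finitely
often. After that, Case~2 applies at rank $r$ only finitely often, by the remark
on holders above. Hence $m_r$ settles, and $\ol M$ is infinite.

Suppose that $j$ is least such that $W_j$ contains infinitely many live numbers
and omits infinitely many. There are then live numbers $n<n'$ which belong to
the same sets among $W_0,\dots,W_{j-1}$, such that $n\notin W_j$, $n'\in W_j$,
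and the final rank $r$ of $n$ is at least $j$. Rank $r$ requires attention under
Case~1 at all large stages, a contradiction.
\end{proof}

\begin{lemma}
$(E,H)$ is a Kalimullin pair.
\end{lemma}

\begin{proof}
Let $W$ consist of all $(\ang{n,v},n')$ with $v\neq0$ such that $\ang{n,v}$ and
$\ang{n',0}$ are both on at the start of some stage. Then $W$ is c.e.\ and
includes $E\times H$. Suppose that such a pair has $\ang{n,v}\notin E$ and
$n'\notin H$. Then $n$ and $n'$ are live. At the stage in question they were
active with the values $v$ and $0$, so they are distinct. Both values must
change afterwards. But a change in the value of the smaller number dumps the
larger one, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hold}
Either $Q_i$ is the final holder of some live number, or there are only
finitely many live numbers which $Q_i$ can use at all large stages.
\end{lemma}

\begin{proof}
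No requirement ever holds two numbers at once. So at most $i$ live numbers have
a final holder of higher priority than $Q_i$. Let $n$ be any other live number
with final rank $r\geq i$, and suppose that $Q_i$ is the final holder of no live
number. At all large stages $Q_i$ holds no number $\leq n$. If $Q_i$ could use
$n$ at all large stages, then rank $r$ would require attention infinitely
often, contrary to Lemma~\ref{lem:settle}.
\end{proof}

\begin{lemma}
Clauses (1) and (3) of Theorem~\ref{thm:family} hold.
\end{lemma}

\begin{proof}
The requirement $P_{v,k}$ can use every active $n\geq k$. By
Lemma~\ref{lem:hold} it is the final holder of some live $n\geq k$, and then
$\sigma(n)=v$. This gives (1).

Suppose that $N_{e,U}$ is the final holder of a live $n$, and consider the
axiom on account of which it took $n$. We have $\sigma(n)\notin U$, and we
claim that the axiom applies to $X$. This is clear for types (i) and (ii). For
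type (iii), the number $n'$ is less than the stage, so it was in $M$ by the end
of that stage. For type (iv), the pair $\ang{n',v'}$ stays on, because a later
change in the value of $n'$ would dump $n$. Thus
$n\in\Phi_e(X)\smallsetminus X_U$.

Now assume that $\Phi_e(X)\subseteq X_U$. By the previous paragraph and
Lemma~\ref{lem:hold}, for almost all live $n$ it is false that $N_{e,U}$ can
use $n$ at all large stages. For such $n$, every axiom of $\Phi_e$ for $n$ is
either $n\leftarrow\ang{n,v}$ with $v\in U$, or $n\leftarrow\ang{n',v'}$ with
$n'<n$ and $\ang{n',v'}\notin X$. Both (3a) and (3b) follow.
\end{proof}

This proves Theorem~\ref{thm:family}. We keep $M$, $\sigma$ and the associated
sets fixed from now on.

\subsection{Reductions among the sets $X_U$}\label{sec:reductions}

If $U\neq\emptyset$, then $X_U$ contains infinitely many live numbers and omits
infinitely many, so it is not c.e. In particular $H$ is not c.e. For the same
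reason, $X_U=^*X_V$ implies $U=V$.

By a \emph{family} we mean a computable set $\V$ of nonempty finite sets. Put
\[
X[\V]=\set{\ang{n,T}:T\in\V\text{ and }n\in X_T}.
\]
If no member of $\V$ contains $0$, then $X[\V]\leq_s E$, uniformly in $\V$.
Below, a union of members of $\V$ is allowed to be the empty union.

\begin{lemma}\label{lem:subset}
Let $U$ be finite, and suppose that $Y\subseteq X_U$ and $Y\leq_s X[\V]$. Then
$Y\cup M=^*X_V$ for some $V\subseteq U$ which is a union of members of $\V$.
\end{lemma}

\begin{proof}
Let $Y=\Psi(X[\V])$. Define $\Phi$ by keeping the axioms $z\leftarrow\emptyset$
of $\Psi$, replacing each axiom $z\leftarrow\ang{n,T}$ with $T\in\V$ by the
axioms $z\leftarrow\ang{n,v}$ for $v\in T$, and discarding the rest. Then
$\Phi(X)=Y$. For each $v$, let $C_v$ be the c.e.\ set of those $n$ for which
$\Phi$ contains $n\leftarrow\ang{n,v}$. Let $V$ consist of the $v\in U$ such
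that $C_v$ contains almost all live numbers.

By maximality of $M$, finiteness of $U$, and (3a), almost every live $n$
satisfies $\set{v:n\in C_v}=V$. By (3b) it follows that, for almost every live
$n$, we have $n\in Y$ exactly when $\sigma(n)\in V$. So $Y\cup M=^*X_V$.
Finally, fix one $n$ with $\set{v:n\in C_v}=V$. Then $V$ is the union of those
$T\in\V$ for which $\Psi$ contains $n\leftarrow\ang{n,T}$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $X_U\leq_s Y_0\oplus Y_1$, where $Y_i\leq_s X[\V_i]$ for $i=0,1$.
Then $U=V_0\cup V_1$, where $V_i$ is a union of members of $\V_i$ and
$X_{V_i}\leq_s Y_i$. In particular, $X_U\leq_s X[\V]$ if and only if $U$ is a
union of members of $\V$.
\end{lemma}

\begin{proof}
By \eqref{eq:union}, write $X_U=Z_0\cup Z_1$ with $Z_i\leq_s Y_i$.
Lemma~\ref{lem:subset} gives unions $V_i$ of members of $\V_i$ such that
$Z_i\cup M=^*X_{V_i}$. Since $M$ is c.e., $X_{V_i}\leq_s Z_i\leq_s Y_i$. Also
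$X_U=^*X_{V_0\cup V_1}$, so $U=V_0\cup V_1$.

For the last assertion, one direction follows by taking $Y_0=Y_1=X[\V]$. The
other holds because $X_{T\cup T'}=X_T\cup X_{T'}$.
\end{proof}

Write $\bs x_U$ for the degree of $X_U$. By Lemma~\ref{lem:split}, the degrees
$\bs x_U$ with $U\neq\emptyset$ are pairwise incomparable.

\begin{definition}
A family $\V$ is \emph{treelike} if, for each $U\in\V$, the members of $\V$
included in $U$ form a chain under inclusion.

An element $\bs x$ of an ideal $J$ is \emph{prime in $J$} if, for all
$\bs y,\bs z\in J$, the inequality $\bs x\leq\bs y\vee\bs z$ implies
$\bs x\leq\bs y$ or $\bs x\leq\bs z$. For degrees $\bs e,\bs u$, let
$\Prim(\bs e,\bs u)$ be the set of nonzero degrees which are maximal among the
primes of the ideal $\set{\bs x:\bs x\leq\bs e\text{ and }\bs x\leq\bs u}$.
\end{definition}

The set $\Prim(\bs e,\bs u)$ is first order definable from $\bs e$ and $\bs u$.

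\begin{lemma}\label{lem:prime}
Let $\V$ be treelike.
\begin{enumerate}
\item For $U\in\V$, the degree $\bs x_U$ is prime in the ideal of all degrees
below that of $X[\V]$.
\item The nonzero maximal primes of the ideal generated by
$\set{\bs x_U:U\in\V}$ are exactly its generators $\bs x_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:split} with $\V_0=\V_1=\V$. The sets $V_0,V_1$ are
unions of members of one finite chain, so one of them includes the other and
equals $U$.

For (2), the generators are prime by (1). A nonzero prime lies below a finite
join of generators, and hence below a single generator. Since the generators are
nonzero and pairwise incomparable, the claim follows.
\end{proof}

\subsection{A first order condition which implies lowness}

Fix $\ell\geq2$ and put $O=\emptyset^{(\ell-1)}$. The $\Sigma^0_\ell$ sets are
those c.e.\ in $O$. For a set $A$ let
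\[
K_A=\set{\ang{i,x}:x\in\Phi_i(A)}.
\]
Note that $K_A\equiv_s A$. We call $A$ \emph{$\ell$-low} if $K_A$ is computable
in $O$. Consider Kalimullin's formula~\cite{Kal}
\[
\mathcal K(\bs a,\bs b):\qquad
\forall\bs y\,\forall\bs z\,
[(\bs z\leq\bs a\vee\bs y\ \&\ \bs z\leq\bs b\vee\bs y)
\rightarrow\bs z\leq\bs y].
\]
The next two lemmas are versions for $s$-reducibility of results on enumeration
degrees, due respectively to Kalimullin~\cite{Kal} and to Cai, Lempp, Miller and
Soskova~\cite{CLMS}. Since the versions needed here concern a different
reducibility, we prove them in full.

\begin{lemma}\label{lem:K1}
If $(A,B)$ is a Kalimullin pair of $\Sigma^0_\ell$ sets, then their $s$-degrees
satisfy $\mathcal K$ in $\Loc_\ell$.
\end{lemma}

\begin{proof}
Let $W$ witness that $(A,B)$ is a Kalimullin pair, and let $Z$ be $s$-reducible
to both $A\oplus Y$ and $B\oplus Y$. Write $Z=\Phi(A)\cup Z_0=\Psi(B)\cup Z_1$,
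where $Z_0,Z_1\leq_s Y$, and where $\Phi$ and $\Psi$ have no axioms
$z\leftarrow\emptyset$. Let $Z'$ be the c.e.\ set of those $z$ such that, for
some $(a,b)\in W$, the axiom $z\leftarrow a$ is in $\Phi$ and the axiom
$z\leftarrow b$ is in $\Psi$.

Every $(a,b)\in W$ has $a\in A$ or $b\in B$, so $Z'\subseteq Z$. Since
$A\times B\subseteq W$, we have $\Phi(A)\cap\Psi(B)\subseteq Z'$. Therefore
$Z=Z_0\cup Z_1\cup Z'\leq_s Y$.
\end{proof}

\begin{lemma}\label{lem:K2}
Let $A$ and $B$ be $\Sigma^0_\ell$ sets such that $B$ is not c.e.\ and $A$ is
not computable in $O$. Then there are $\Sigma^0_\ell$ sets $Y,Z$ with
$Z\leq_s A\oplus Y$, $Z\leq_s B\oplus Y$ and $Z\nleq_s Y$.
\end{lemma}

\begin{proof}
Write $A=\bigcup_sA_s$ and $B=\bigcup_sB_s$, where the sequences are increasing
and uniformly computable in $O$. If $B$ is computable in $O$, choose $B_s=B$ for
all $s$. We call $\ang{a,b,i}$ a \emph{copy} of the pair $(a,b)$. Using the
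oracle $O$ we shall enumerate a set $F$, at most one element at each stage. We
then put
\begin{align*}
Y&=F\cup\set{\ang{a,b,i}:(a\in A\text{ or }b\in B)\text{ and not }
(a\in A_i\text{ and }b\in B_i)},\\
Z&=Y\cup\set{\ang{a,b,i}:a\in A}=Y\cup\set{\ang{a,b,i}:b\in B}.
\end{align*}
The two descriptions of $Z$ agree, because a copy of $(a,b)$ outside $Y$ has
$a\in A$ exactly when $b\in B$. So $Y$ and $Z$ are $\Sigma^0_\ell$, and $Z$ is
$s$-reducible to both $A\oplus Y$ and $B\oplus Y$. It remains to meet the
requirements $R_e:Z\neq\Phi_e(Y)$. Each requirement may have a witness, which is
a copy declared to be \emph{positive} or \emph{negative}.

\emph{Stage $s$.} Let $e$ be least such that $R_e$ has no witness, or has a
negative witness $\ang{a,b,i}$ with $a\in A_s$ or $b\in B_s$. Cancel the
witnesses of all $R_{e'}$ with $e'\geq e$. We say that $R_e$ \emph{acts}. Let
$S$ be the set of remaining witnesses.

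Call $z$ \emph{exposed} if $z\notin F\cup S$ and $\Phi_e$ contains either
$z\leftarrow\emptyset$, or $z\leftarrow t$ for some $t\notin S\cup\set z$. Here
$F$ denotes the finite set enumerated so far. Call a pair \emph{covered} if it
has an exposed copy. The set of covered pairs is c.e., so $O$ can decide it.

\underline{Case 1}: Some uncovered pair $(a,b)$ has $a,b\leq s$, $a\in A_s$ and
$b\in B_s$. Choose a copy $\ang{a,b,i}\notin F\cup S$ with $i\geq s$, and
appoint it as a positive witness for $R_e$.

\underline{Case 2}: Otherwise. Call $a$ \emph{settled} if $a\in A_s$, or if
$(a,b)$ is uncovered for some $b\leq s$ in $B_s$. If all $a\leq s$ are settled,
end the stage. If not, take the least unsettled $a$, and search for $b$ such
that either
\begin{enumerate}[(i)]
\item $b\in B$ and $(a,b)$ is uncovered, or
\item $b\notin B_s$ and $(a,b)$ is covered.
\end{enumerate}
The search halts, because the c.e.\ set $\set{b:(a,b)\text{ is covered}}$
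differs from $B$. If it finds (i), end the stage. If it finds (ii), take the
least $b$ satisfying (ii), and appoint an exposed copy $z$ of $(a,b)$ as a
negative witness for $R_e$. Choose an axiom which exposes $z$. If this axiom is
$z\leftarrow t$, enumerate $t$ into $F$.

\emph{Every requirement obtains a permanent witness.} Suppose that $R_e$ is the
first which does not. From some stage on, the witnesses of higher priority form
a fixed set $S$, and $R_e$ acts infinitely often. Consider only the stages after
this point at which $R_e$ acts. Since $F$ grows, an uncovered pair stays
uncovered. Let $C$ be the set of pairs which are uncovered at some such stage;
it is c.e.\ in $O$. Case~1 never applies, since it would give a permanent
witness. Hence $C\cap(A\times B)=\emptyset$.

We claim that for every $a\notin A$ there is $b\in B$ with $(a,b)\in C$. Let $a$
be the least counterexample. Every smaller number is eventually settled for
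good, and $a$ is never settled. So at each large stage $s$ under consideration
we search with this $a$, we cannot find (i), and we appoint a copy of $(a,b_s)$,
where $b_s$ is the least number outside $B_s$ for which $(a,b_s)$ is covered.
This witness is later cancelled, so $b_s\in B\smallsetminus B_s$. By the choice
of the sets $B_s$, it follows that $B$ is not computable in $O$. It also follows
that no number occurs twice as $b_s$.

If some $b\notin B$ had $(a,b)\notin C$, then all the numbers $b_s$ would be at
most $b$, which is impossible. Together with the choice of $a$, this gives
$\ol B=\set{b:(a,b)\in C}$. So $\ol B$ is c.e.\ in $O$, and $B$ is computable in
$O$ after all. This contradiction proves the claim.

We now have $a\notin A$ if and only if $(a,b)\in C$ for some $b\in B$. Thus
$\ol A$ is c.e.\ in $O$, contrary to the hypothesis on $A$.

\emph{Every requirement is met.} A permanent witness is outside $F$ when
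appointed, and it never enters $F$. By the definition of $Y$, it therefore lies
outside $Y$, whether it is positive or negative. Let $z$ be the permanent
witness of $R_e$. When $z$ was appointed, $S$ consisted of permanent witnesses.

If $z$ is positive, then $z\in Z$ and $z$ was not exposed. So every axiom of
$\Phi_e$ for $z$ has the form $z\leftarrow t$ with $t\in S\cup\set z$, and
$z\notin\Phi_e(Y)$. If $z$ is negative, then it is a copy of a pair in
$\ol A\times\ol B$. So $z\notin Z$, whereas our action put $z$ into $\Phi_e(Y)$.
\end{proof}

\begin{corollary}\label{cor:low}
If $\bs b\neq\bs0$ and $\mathcal K(\bs a,\bs b)$ holds in $\Loc_\ell$, then
every set in $\bs a$ is $\ell$-low. In particular, $E$ is $\ell$-low.
\end{corollary}

\begin{proof}
For $A\in\bs a$, the set $K_A$ also belongs to $\bs a$. By Lemma~\ref{lem:K2} it
must be computable in $O$. For $E$, use Lemma~\ref{lem:K1} and the fact that $H$
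is not c.e.
\end{proof}

\subsection{Upper bounds for ideals}

Let $A$ be $\ell$-low. The sets $\Phi_i(A)$ are then uniformly computable in
$O$, so the relation $\Phi_i(A)=\Phi_j(A)$ is $\Pi^0_1$ in $O$. Since operators
can be composed effectively, the relation $\Phi_i(A)\leq_s\Phi_j(A)$ is
$\Sigma^0_2$ in $O$. Call a nonempty ideal $I$ of degrees below that of $A$
\emph{effective} if the set of $i$ such that the degree of $\Phi_i(A)$ lies in
$I$ is $\Sigma^0_2$ in $O$. The following lemma takes the place of the exact
pair theorem used in~\cite{Shore}.

\begin{lemma}\label{lem:bound}
Let $A$ be $\ell$-low, with degree $\bs a$, and let $I$ be an effective ideal
below $\bs a$. Then there is $\bs u\in\Loc_\ell$ such that
$I=\set{\bs x:\bs x\leq\bs a\text{ and }\bs x\leq\bs u}$.
\end{lemma}

\begin{proof}
Choose a relation $R$, computable in $O$, such that the degree of $\Phi_i(A)$ is
in $I$ exactly when $\exists w\,\forall y\,R(i,w,y)$. Put
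\[
C_{\ang{i,w}}=\set{x\in\Phi_i(A):(\forall y\leq x)\,R(i,w,y)}.
\]
Each $C_k$ has degree in $I$, since it is finite unless $w$ is a witness for
$i$. Every degree in $I$ contains some $C_k$.

For $j=\ang{i,e}$, search with oracle $O$ for an axiom $x\leftarrow\ang{k,y}$ of
$\Phi_e$ such that $k>j$ and $x\notin\Phi_i(A)$. If one is found, put the pair
$\ang{k,y}$ from the first such axiom into $F$. Let
\[
Y=F\cup\set{\ang{k,y}:y\in C_k}.
\]
This set is c.e.\ in $O$; let $\bs u$ be its degree. Column $k$ of $F$ has at
most $k$ elements, so column $k$ of $Y$ differs finitely from $C_k$. Hence
$\bs u$ bounds $I$.

Conversely, suppose that $\Phi_i(A)=\Phi_e(Y)$, and let $j=\ang{i,e}$. The search
for $j$ fails, since otherwise $x\in\Phi_e(Y)\smallsetminus\Phi_i(A)$. So the
c.e.\ set $W$ of those $x$ which have an axiom $x\leftarrow\ang{k,y}$ in $\Phi_e$
with $k>j$ is included in $\Phi_i(A)$. Therefore
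\[
\Phi_i(A)=W\cup\Phi_e(\set{\ang{k,y}\in Y:k\leq j})
\leq_s C_0\oplus\dots\oplus C_j,
\]
and the degree of $\Phi_i(A)$ lies in $I$.
\end{proof}

\subsection{The interpretation}

Consider a tuple of parameters
\[
\vec{\bs p}=(\bs e,\bs h,\bs g,\bs p_0,\bs p_1,\bs u_0,\dots,\bs u_5)
\]
from $\Loc_\ell$. Put $N=\Prim(\bs e,\bs u_0)$ and $T=\Prim(\bs e,\bs u_5)$. For
$\bs t\in T$, $\bs n\in N$ and $1\leq i\leq4$, write $L_i(\bs t,\bs n)$ if some
member of $\Prim(\bs e,\bs u_i)$ lies below $\bs t\vee\bs n$. Define ternary
relations on $N$ by
\begin{align*}
\bs m+\bs n=\bs k&\iff(\exists\bs t\in T)\,
[L_1(\bs t,\bs m)\ \&\ L_2(\bs t,\bs n)\ \&\ L_3(\bs t,\bs k)],\\
\bs m\cdot\bs n=\bs k&\iff(\exists\bs t\in T)\,
[L_1(\bs t,\bs m)\ \&\ L_2(\bs t,\bs n)\ \&\ L_4(\bs t,\bs k)].
\end{align*}
Let $\mathfrak N(\vec{\bs p})=(N,+,\cdot)$.

\begin{definition}
The tuple $\vec{\bs p}$ is \emph{correct} if it satisfies the following first
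order conditions.
\begin{enumerate}[(C1)]
\item We have $\bs h\neq\bs0$ and $\mathcal K(\bs e,\bs h)$. The degrees
$\bs g,\bs p_0,\bs p_1$ lie below $\bs e$, and every member of $N$ lies below
$\bs g$.
\item $\mathfrak N(\vec{\bs p})$ satisfies the finitely many axioms
$\mathrm{PA}^-$ for the nonnegative part of a discretely ordered ring. We write
$\bs n_0$ for its zero, $\bs n^+$ for the successor of $\bs n$, and $\preceq$
for its order.
\item For every $\bs n\in N$, either $\bs n^+\leq\bs n\vee\bs p_0$ or
$\bs n^+\leq\bs n\vee\bs p_1$.
\item Say that $\bs x$ is \emph{bounded by} $\bs n\in N$ if $\bs m\preceq\bs n$
for every $\bs m\in N$ with $\bs m\leq\bs x$. Then $\bs n_0$ is bounded by
$\bs n_0$. Moreover, for all $\bs x,\bs y\leq\bs g$ and $\bs n\in N$:
\begin{enumerate}[(a)]
\item if $\bs x$ and $\bs y$ are bounded by $\bs n$, then so is $\bs x\vee\bs y$;
\item if $\bs y$ is bounded by $\bs n$, and $\bs x\leq\bs y\vee\bs p_i$ for some
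$i\in\set{0,1}$, then $\bs x$ is bounded by $\bs n^+$.
\end{enumerate}
\item For every $\bs u$, if the set $\set{\bs n\in N:\bs n\leq\bs u}$ contains
$\bs n_0$ and is closed under successor, then it equals $N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:standard}
If $\vec{\bs p}$ is correct, then $\mathfrak N(\vec{\bs p})$ is isomorphic to
$(\mathbb N,+,\cdot)$.
\end{lemma}

\begin{proof}
Let $I$ be the least set of degrees which contains $\bs n_0$, is closed under
joins, and contains every $\bs x\leq\bs g$ such that $\bs x\leq\bs y\vee\bs p_i$
for some $\bs y\in I$ and $i\in\set{0,1}$. Then $I$ is an ideal below $\bs g$.

Fix $A\in\bs e$. It is $\ell$-low by (C1) and Corollary~\ref{cor:low}. Membership
in $I$ is witnessed by a finite derivation, each step of which asserts
inequalities between degrees below $\bs e$. Representing these degrees by sets
$\Phi_j(A)$, with fixed indices for $\bs n_0,\bs g,\bs p_0,\bs p_1$, we see that
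$I$ is effective.

By (C1) and (C3), $I$ contains every standard element of $N$. By (C4) and
induction on derivations, every member of $I$ is bounded by a standard element.
Hence $I$ contains no nonstandard element of $N$. Take $\bs u$ for $I$ as in
Lemma~\ref{lem:bound}. The elements of $N$ below $\bs u$ are exactly the standard
ones, so (C5) shows that every element of $N$ is standard.
\end{proof}

\begin{lemma}\label{lem:exists}
There is a correct tuple in $\Loc_\ell$.
\end{lemma}

\begin{proof}
For $j,m,n\in\omega$, put
\[
v_j=2j+1,\qquad w_{m,n}=2\ang{m,n}+2,\qquad U_j=\set{v_0,\dots,v_j}.
\]
Let $f_1(m,n)=m$, $f_2(m,n)=n$, $f_3(m,n)=m+n$ and $f_4(m,n)=mn$. Consider the
families
\begin{align*}
\V_0&=\set{U_j:j\in\omega},\\
\V_i&=\set{U_{f_i(m,n)}\cup\set{w_{m,n}}:m,n\in\omega}\qquad(1\leq i\leq4),\\
\V_5&=\set{\set{w_{m,n}}:m,n\in\omega}.
\end{align*}
The first is a chain under inclusion and the others are antichains, so all six
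are treelike. None of their members contains $0$.

Let $\bs e$ and $\bs h$ be the degrees of $E$ and $H$. For $i\leq5$, the ideal
generated by $\set{\bs x_U:U\in\V_i}$ lies below $\bs e$. It is effective, since
the reductions $X_U\leq_s E$ are uniform. By Corollary~\ref{cor:low} and
Lemmas~\ref{lem:bound} and~\ref{lem:prime}(2), there is $\bs u_i\in\Loc_\ell$
with
\[
\Prim(\bs e,\bs u_i)=\set{\bs x_U:U\in\V_i}.
\]
Finally, let $\bs g$ be the degree of $X[\V_0]$. For $i=0,1$, let $\bs p_i$ be
the degree of $X[\mathcal P_i]$, where
$\mathcal P_i=\set{\set{v_j}:j\equiv i\pmod2}$.

Write $\bs n_j=\bs x_{U_j}$ and $\bs t_{m,n}=\bs x_{\set{w_{m,n}}}$. By
Lemma~\ref{lem:split}, a degree $\bs x_U$ with $U\in\V_i$, where $1\leq i\leq4$,
lies below $\bs t_{m,n}\vee\bs n_j$ if and only if $U=U_j\cup\set{w_{m,n}}$. So
$L_i(\bs t_{m,n},\bs n_j)$ holds exactly when $j=f_i(m,n)$. Thus
$j\mapsto\bs n_j$ is an isomorphism from $(\mathbb N,+,\cdot)$ onto
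$\mathfrak N(\vec{\bs p})$, which gives (C2) and (C5).

Condition (C1) follows from Theorem~\ref{thm:family}(2) and Lemma~\ref{lem:K1}.
Condition (C3) holds because $U_{j+1}=U_j\cup\set{v_{j+1}}$. In (C4), the degree
$\bs n_0$ is bounded by itself since the $\bs n_j$ are pairwise incomparable, and
clause (a) follows from Lemma~\ref{lem:prime}(1).

For clause (b), let $\bs y\leq\bs g$ be bounded by $\bs n_k$, and suppose that
$\bs n_j\leq\bs y\vee\bs p_i$. We must show that $j\leq k+1$.
Lemma~\ref{lem:split} gives $U_j=V_0\cup V_1$, where $V_0$ is a union of members
of $\V_0$ with $\bs x_{V_0}\leq\bs y$, and $V_1$ is a union of members of
$\mathcal P_i$. Either $V_0$ is empty, or $V_0=U_{j'}$ with $\bs n_{j'}\leq\bs y$.
In both cases $V_0\subseteq U_k$. If $j\geq k+2$, then $V_1$ contains both
$v_{k+1}$ and $v_{k+2}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
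To a sentence $\varphi$ of arithmetic, associate the sentence of the language of
partial orders which says that $\mathfrak N(\vec{\bs p})\models\varphi$ for every
correct $\vec{\bs p}$. By Lemmas~\ref{lem:standard} and~\ref{lem:exists}, this
sentence holds in $\Loc_\ell$ exactly when $\varphi$ is true. So true arithmetic
is $m$-reducible to the theory of $\Loc_\ell$.

The converse reduction exists because $\leq_s$ is an arithmetical relation on
indices of $\Sigma^0_\ell$ sets. Padding sentences makes both reductions one-one,
and Myhill's isomorphism theorem completes the proof.
\end{proof}

\begin{corollary}
For every $\ell\geq2$, the first order theory of the $\Pi^0_\ell$ $Q$-degrees is
computably isomorphic to true arithmetic.
\end{corollary}

\begin{proof}
This structure is isomorphic to $\Loc_\ell$.
\end{proof}

\section{Finding finite graphs below a single low degree}

For a finite family, Lemma~\ref{lem:bound} is not needed, and the coding takes
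place entirely below the degree $\bs e$ of $E$. We use the classical fact that
the theory of finite graphs is \emph{hereditarily undecidable}: every set of
sentences which contains the logical validities and is included in that theory
is undecidable (see~\cite{Nies}).

\begin{corollary}\label{cor:graphs}
Any set of $s$-degrees which includes the interval $[\bs0,\bs e]$ has an
undecidable theory as a partial order. In particular, the theories of the
$\Delta^0_2$ $s$-degrees and of the $\Delta^0_2$ $Q$-degrees are undecidable.
\end{corollary}

\begin{proof}
Take a finite graph on the vertices $1,\dots,k$. Let $\V$ be the family of
singletons of vertices and $\V'$ the family of edges; both are treelike. Let
$\bs u$ and $\bs u'$ be the degrees of $X[\V]$ and $X[\V']$, which lie below
$\bs e$. By Lemmas~\ref{lem:split} and~\ref{lem:prime}, the graph is isomorphic
to $\Prim(\bs e,\bs u)$, with distinct $\bs x,\bs y$ adjacent when some member of
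$\Prim(\bs e,\bs u')$ lies below $\bs x\vee\bs y$. These definitions have the
same meaning in any set of degrees which includes $[\bs0,\bs e]$.

In such a set of degrees, consider the sentences which are true in all nonempty
structures defined by these formulas from parameters. They include the
validities and hold in all finite graphs, so they form an undecidable set. This
set is $m$-reducible to the theory of the degrees in question.

Finally, Corollary~\ref{cor:low} with $\ell=2$ shows that every set
$s$-reducible to $E$ is $\Delta^0_2$.
\end{proof}

\section{Questions}

The upper bounds provided by Lemma~\ref{lem:bound} for $\ell=2$ are
$\Sigma^0_2$, and the proof does not make them $\Delta^0_2$. Our construction
also returns elements to $X$ after removing them, so it does not give $\Pi^0_1$
sets. We therefore leave the following question unanswered.

\begin{question}
Are the theories of the $\Delta^0_2$ $s$-degrees and of the c.e.\ $Q$-degrees
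equivalent to true arithmetic?
\end{question}

We have made no attempt to minimize the number of quantifiers in the coding.
The empty intervals of~\cite{KNS} show that the fragment with two quantifiers
already distinguishes $\Loc_2$ from the $\Sigma^0_2$ enumeration degrees.

\begin{question}
Is the $\forall\exists$-theory of $\Loc_2$ decidable?
\end{question}

\begin{thebibliography}{99}

\bibitem{CLMS} M. Cai, S. Lempp, J. S. Miller and M. I. Soskova,
\emph{On Kalimullin pairs}, Computability \textbf{5} (2016), 111--126.

\bibitem{DLN} R. G. Downey, G. LaForte and A. Nies,
\emph{Computably enumerable sets and quasi-reducibility},
Ann. Pure Appl. Logic \textbf{95} (1998), 1--35.

\bibitem{Fr} R. M. Friedberg, \emph{Three theorems on recursive enumeration},
J. Symbolic Logic \textbf{23} (1958), 309--316.

\bibitem{FR} R. M. Friedberg and H. Rogers, Jr.,
\emph{Reducibility and completeness for sets of integers},
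Z. Math. Logik Grundlag. Math. \textbf{5} (1959), 117--125.

\bibitem{GS} H. Ganchev and M. I. Soskova,
\emph{Interpreting true arithmetic in the local structure of the enumeration
degrees}, J. Symbolic Logic \textbf{77} (2012), 1184--1194.

\bibitem{Kal} I. Sh. Kalimullin,
\emph{Definability of the jump operator in the enumeration degrees},
J. Math. Log. \textbf{3} (2003), 257--267.

\bibitem{KNS} T. F. Kent, K. M. Ng and A. Sorbi,
\emph{The singleton degrees of the $\Sigma^0_2$ sets are not dense},
arXiv preprint, December 2024.

\bibitem{La} A. H. Lachlan,
\emph{Two theorems on many-one degrees of recursively enumerable sets},
Algebra i Logika \textbf{11} (1972), 216--229.

\bibitem{MS} D. Marsibilio and A. Sorbi,
\emph{Singleton enumeration reducibility and arithmetic},
J. Logic Comput. \textbf{23} (2013), 1267--1292.

\bibitem{Nies} A. Nies, \emph{Undecidable fragments of elementary theories},
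Algebra Universalis \textbf{35} (1996), 8--33.

\bibitem{OS} R. Sh. Omanadze and A. Sorbi,
\emph{Strong enumeration reducibilities},
Arch. Math. Logic \textbf{45} (2006), 869--912.

\bibitem{Shore} R. A. Shore, \emph{The theory of the degrees below $0'$},
J. London Math. Soc. (2) \textbf{24} (1981), 1--14.

\bibitem{SW} T. A. Slaman and W. H. Woodin,
\emph{Definability in the enumeration degrees},
Arch. Math. Logic \textbf{36} (1997), 255--267.

\end{thebibliography}

\end{document}
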